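# Smith inequalities for the Khovanov–Rozansky homologies of periodic links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Zhang's localization spectral sequence from annular Khovanov homology to colored annular $\mathfrak{gl}_N$ homology, for every $N$ and every prime period. The spectral sequence is $GL_N$-equivariant, so it bounds the multiplicity of every simple module. For periodic braid closures whose period exceeds the number of strands, we also prove Smith inequalities for ordinary $\mathfrak{sl}_N$ homology and for HOMFLY-PT homology.

## 1. Introduction

Throughout, $p$ is a prime, $\Gamma=\mathbb Z/p$, and coefficients are in $k=\mathbb F_p$. We write $\tilde L$ for a $p$-periodic link and $L$ for its quotient. Removing the axis makes both into annular links.

### Previous results

For $p=2$, Zhang [Z] constructed a spectral sequence from $AKh(\tilde L)\otimes k[\theta^{\pm1}]$ to $AKh(L)\otimes k[\theta^{\pm1}]$. It gives a rank inequality in each quantum degree and $\mathfrak{sl}_2$ weight.

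The best known extensions are due to Stoffregen–Zhang [SZ] and Borodzik–Politarczyk–Silvero [BPS]. They treat all primes and prove Zhang's conjectured inequality $\dim Kh(\tilde L)\ge\dim AKh(L)$. Their proofs use the Khovanov stable homotopy type and are specific to $\mathfrak{sl}_2$.

For $\mathfrak{sl}_N$ homology, Borodzik–Politarczyk–Yozgyur [BPY] constructed the $\Gamma$-action and a periodicity criterion. Smith inequalities are known for symplectic Khovanov homology [SS, BLM] and, when $p=2$, for symplectic $\mathfrak{sl}_N$ homology [AHM]. These Floer theories are not known to agree with the algebraic ones in characteristic $p$. I know of no earlier Smith inequality for algebraic Khovanov–Rozansky homology with $N\ge3$, or for HOMFLY-PT homology.

### New results

Let $AKhR_N$ be the annular homology of Queffelec–Rose [QR], for links colored by exterior powers. Its form over $k$ is described in §4. It is a representation of the algebraic group $GL_N$.

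As in [QR], we present $L$ as the closure of a tangled web $T$ whose edges are all directed around the annulus. Colored braids are the basic examples, and a general link is put in this form using $N$-labelled edges. Then $\tilde L$ is the closure of $T^p$. Gradings refer to these presentations.

Write $AKhR_N^j$ for the part of quantum degree $j$, summed over homological degrees. Essential circles lie in quantum degree $0$. For $N=2$ this is annular Khovanov homology, and our $j$ is Zhang's quantum degree minus the weight.

**Theorem A.** *For every $p$, $N$ and $j$ there is a spectral sequence of $GL_N$-modules with*
$$E_1=AKhR_N^{pj}(\tilde L)\otimes\hat H^*(\Gamma;k).$$
*In each total degree, its abutment has a filtration with associated graded module $AKhR_N^j(L)$. Hence, for every simple $GL_N$-module $S$,*
$$[AKhR_N^{j}(L):S]\ \le\ [AKhR_N^{pj}(\tilde L):S].$$

Taking weight spaces at $N=p=2$ recovers Zhang's theorem. Even for $N=2$, the multiplicity inequalities are stronger than the weight-space inequalities of [Z, SZ, BPS].

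Let $KhR_N$ denote ordinary $\mathfrak{sl}_N$ homology. Let $\overline{HHH}^{c,j}$ denote reduced HOMFLY-PT homology in Hochschild degree $c$ and internal degree $j$, summed over homological degrees. Its gradings are fixed in §5.

**Theorem B.** *Let $\beta$ be a braid on $n<p$ strands, and let $L,\tilde L$ be the closures of $\beta,\beta^p$.*

1. *For every $N$, $\dim KhR_N(\tilde L)\ge\dim KhR_N(L)$. If $N\le p$, then also $\dim KhR_N(\tilde L)\ge\dim AKhR_N(L)$.*
2. *For all $c,j$, $\dim\overline{HHH}^{c,pj}(\beta^p)\ge\dim\overline{HHH}^{c,j}(\beta)$.*

I do not know how to remove the hypothesis $n<p$ from Theorem B. Theorem A has no such hypothesis.

### Method

The plan of using Hochschild homology is due to Lipshitz–Treumann [LT] and Cornish [C]. Its difficulty is to show that higher differentials vanish. Lawson's work [La] suggests that they should vanish for algebras that lift to the sphere spectrum.

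We prove an elementary version of this for algebras arising from sheaves on simplicial complexes (§2). Modular Soergel theory shows that the algebras computing annular homology are of this kind. This determines the total rank of the Tate cohomology. Comparison with a graded, equivariant upper bound (§3) then recovers the gradings and the $GL_N$-action.

## 2. Smith theory for Hochschild homology

For a complex $X$ of $k\Gamma$-modules, $\hat H^*(X)$ denotes Tate hypercohomology. This is the cohomology of the cone of the norm map $X_{h\Gamma}\to X^{h\Gamma}$. It is invariant under quasi-isomorphism, has long exact sequences, and vanishes on *induced* complexes $k\Gamma\otimes Y$. When there is an internal grading, we apply it in each degree separately.

Each $\hat H^r(k)$ is one-dimensional. For bounded $X$, the periodic resolution gives a spectral sequence
$$E_1=H(X)\otimes\hat H^*(k)\ \Longrightarrow\ \hat H^*(X).\tag{1}$$
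In particular $\dim H(X)\ge\dim\hat H^0(X)$.

**Lemma 2.1.** *Let $\Delta_\bullet\subset\mathcal W_\bullet$ be simplicial objects in complexes of $k\Gamma$-modules. Suppose that each $\mathcal W_m/\Delta_m$ is induced, and that the normalized terms of $\mathcal W_\bullet$ vanish for large $m$. Then $\hat H^*(\mathrm{Tot}\,\Delta)\cong\hat H^*(\mathrm{Tot}\,\mathcal W)$.*

*Proof.* The normalized total complex of the quotient has a finite filtration whose pieces are summands of induced complexes. ∎

We will also use that the shuffle map $(\mathrm{Tot}\,\mathcal V)^{\otimes p}\to\mathrm{Tot}(\mathcal V^{\otimes p})$ is a $\Gamma$-equivariant quasi-isomorphism. The power on the right is taken levelwise.

**Lemma 2.2.** (a) *If $K$ is a complex of vector spaces with finite-dimensional cohomology, then $\dim\hat H^r(K^{\otimes p})=\dim H(K)$ for all $r$.*

(b) *Let $R=k[y_1,\dots,y_n]$ with $\deg y_i=2$, and let $\mathcal O=R/(y_1^{N_1},\dots,y_n^{N_n})$. Let $F_*\mathcal O$ be $\mathcal O$ with $f\in R$ acting by $f^p$. If $K$ is a bounded complex of finitely generated graded free $R$-modules, then for all $r$*
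$$\dim\hat H^r(K^{\otimes_Rp}\otimes_R\mathcal O)=\dim H(K\otimes_RF_*\mathcal O).$$

*Proof.* (a) Replace $K$ by its cohomology and choose a homogeneous basis. The tensors $h^{\otimes p}$ span trivial modules. The other basis tensors are permuted freely, up to sign.

(b) Divide the degrees of $F_*\mathcal O$ by $p$, so that it is a graded $R$-module. The bar constructions
$$\mathcal V_m=K\otimes R^{\otimes m}\otimes F_*\mathcal O,\qquad \mathcal W_m=K^{\otimes p}\otimes(R^{\otimes p})^{\otimes m}\otimes\mathcal O$$
compute $K\otimes_RF_*\mathcal O$ and $K^{\otimes_Rp}\otimes_R\mathcal O$. For $\kappa\in K^{\otimes p}$ and monomials $u_i,v$, consider
$$\kappa\otimes u_1^{\otimes p}\otimes\dots\otimes u_m^{\otimes p}\otimes v\in\mathcal W_m,\qquad \kappa\otimes u_1^{\otimes p}\otimes\dots\otimes u_m^{\otimes p}\otimes v^{\otimes p}\in\mathcal V_m^{\otimes p}.$$
These elements span isomorphic graded simplicial subobjects. In both, the last face replaces $v$ by $u_m^pv$.

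The remaining monomials are permuted freely, so both quotients are levelwise induced. In each internal degree the normalized terms vanish for large $m$. Apply Lemma 2.1 twice, then the shuffle map and (a). ∎

Let $\mathcal O$ now be any commutative $k$-algebra. For the rest of this section, algebras are free over $\mathcal O$, and tensor products and bimodules are relative to $\mathcal O$.

A *poset algebra* is an algebra $\Pi$ with a complete set of orthogonal idempotents $e_q$, indexed by a finite poset $Q$, such that $e_q\Pi e_{q'}$ is free of rank one if $q\le q'$ and is zero otherwise.

Call an algebra $A$ *combinatorial* if there are a poset algebra $\Pi$ and bounded above complexes of bimodules ${}_AX_\Pi$ and ${}_\Pi Y_A$ with
$$X\otimes^L_\Pi Y\cong A$$
in the derived category of $A$-bimodules. Taking $X,Y$ termwise projective shows that this property survives any base change $\mathcal O\to\mathcal O'$.

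**Lemma 2.3.** *Let $\pi:\mathcal Y\to\mathcal Z$ be a principal bundle over a finite simplicial complex, with fiber a complex torus $\mathsf T$, possibly trivial. Put $\mathcal O=k[\pi_1\mathsf T]$. Let $\mathcal F$ be a bounded complex of sheaves on $\mathcal Y$, locally constant along the preimages of open simplices, whose stalks are perfect over $\mathcal O$ under monodromy.*

*If $\mathrm{Ext}^i(\mathcal F,\mathcal F)=0$ for $i\ne0$ and $A=\mathrm{End}(\mathcal F)^{op}$ is $\mathcal O$-free, then $A$ is combinatorial.*

*Proof.* The bundle is trivial over the open star of each simplex $\sigma$. Let $P_\sigma$ be the extension by zero of the universal local system on the preimage of this star. For complexes $\mathcal F'$ constructible as above, $\mathrm{RHom}(P_\sigma,\mathcal F')$ is the stalk of $\mathcal F'$ above $\sigma$. This follows from [KS, §8.1] after passing to the universal cover.

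Thus $\mathrm{RHom}(P_\sigma,P_\tau)$ is free of rank one in degree $0$ if $\tau$ is a face of $\sigma$, and is zero otherwise. So $\Pi=\mathrm{End}(\bigoplus P_\sigma)^{op}$ is a poset algebra. The thick subcategory generated by the $P_\sigma$ is $\mathcal O$-linearly equivalent to the category of perfect $\Pi$-complexes.

This subcategory contains $\mathcal F$. Indeed, taking the cone of $P_\sigma\otimes^L\mathcal F_\sigma\to\mathcal F$ kills the stalk at $\sigma$ and changes other stalks only on larger simplices. Repeating this in order of increasing dimension ends with zero.

Let $P$ be a bounded complex of finitely generated projective $\Pi$-modules corresponding to $\mathcal F$. The dg algebra $\tau_{\le0}\mathrm{End}^\bullet(P)^{op}$ acts on $P$ and maps quasi-isomorphically to $A$. Hence $P$ lifts to a complex $Y$ of $(\Pi,A)$-bimodules. With $X=\mathrm{RHom}_\Pi(Y,\Pi)$ we get $X\otimes^L_\Pi Y\cong\mathrm{RHom}_\Pi(Y,Y)\cong A$. ∎

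For a bounded above complex $M$ of $A$-bimodules, choose a projective resolution $M'$ and put
$$Z_r(A;M)=A\otimes_{A\otimes A^{op}}(M')^{\otimes_Ar}.$$
Then $Z_1$ computes Hochschild homology, and $\Gamma$ acts on $Z_p$ by cyclic permutation. Different resolutions give equivariantly quasi-isomorphic complexes.

**Proposition 2.4.** *If $A$ is combinatorial, then*
$$\hat H^*(Z_p(A;M))\cong\hat H^*\big(Z_1(A;M)^{\otimes_{\mathcal O}p}\big).$$

*Proof.* Let $X'$ and $Y'$ be projective bimodule resolutions of $M\otimes^L_AX$ and $Y$. Then $X'\otimes_\Pi Y'$ is a projective resolution of $M$. Cyclic rotation gives equivariant isomorphisms
$$Z_r(A;X'\otimes_\Pi Y')\cong Z_r(\Pi;Y'\otimes_AX').$$
So we may assume that $A=\Pi$ and that $M$ is termwise projective.

For a chain $\mathbf q=(q_0\le\dots\le q_m)$ in $Q$, put
$$\ell(\mathbf q)=e_{q_0}\Pi e_{q_1}\otimes\dots\otimes e_{q_{m-1}}\Pi e_{q_m}.$$
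This is a free module of rank one. The bar resolution relative to $\bigoplus\mathcal Oe_q$ shows that $Z_1$ is computed by
$$\mathcal V_m=\bigoplus_{\mathbf q}\ell(\mathbf q)\otimes e_{q_m}Me_{q_0}.$$
Insert that resolution in each of the $p$ gaps of the cyclic tensor product, and take the diagonal of the resulting multisimplicial object. This shows that $Z_p$ is computed equivariantly by
$$\mathcal W_m=\bigoplus_{\mathbf q^1,\dots,\mathbf q^p}\ \bigotimes_{i\in\mathbb Z/p}\Big(\ell(\mathbf q^i)\otimes e_{q^i_m}Me_{q^{i+1}_0}\Big).$$

The levelwise power $\mathcal V_m^{\otimes p}$ has the same description, with $q_0^i$ in place of $q_0^{i+1}$. In both, the summands with $\mathbf q^1=\dots=\mathbf q^p$ form a simplicial subobject
$$\Delta_m=\bigoplus_{\mathbf q}\big(\ell(\mathbf q)\otimes e_{q_m}Me_{q_0}\big)^{\otimes p}.$$

The two $\Gamma$-actions on $\Delta$ agree, and so do the two simplicial structures. Only the face deleting $q_0$ needs checking. Choose a generator $b$ of $e_{q_0}\Pi e_{q_1}$. In both structures, this face removes the factor $b^{\otimes p}$ and multiplies every copy of $M$ on the right by $b$.

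Since $p$ is prime, $\Gamma$ permutes the other summands freely. The normalized terms of $\mathcal W$ and $\mathcal V^{\otimes p}$ vanish for $m>p|Q|$, because every $m$-simplex of the nerve of $Q^p$ is then degenerate. Apply Lemma 2.1 twice, and then the shuffle map. ∎

## 3. Trace functors and an upper bound

Let $R=k[x_1,\dots,x_n]$ with $\deg x_i=2$. For a composition $a$ of $n$, let $S_a$ be the Young subgroup and $R^a$ its ring of invariants.

Let $\mathcal S$ be the 2-category of singular Soergel bimodules. Its objects are the compositions of $n$. Its 1-morphisms are generated by the induction and restriction bimodules between the rings $R^a$, under tensor products, shifts, sums and summands. Its 2-morphisms are all bimodule maps. We write tensor products by juxtaposition. Every 1-morphism has both adjoints.

Let $\mathrm{Ind}_a$ and $\mathrm{Res}_a$ denote $R$ as an $(R,R^a)$-bimodule and as an $(R^a,R)$-bimodule. Then
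$$\mathrm{Res}_a\mathrm{Ind}_a\text{ is a sum of }|S_a|\text{ shifted copies of }1_a.\tag{2}$$

A tangled web $T$ with boundary $a$ determines a bounded complex $C$ in $\mathcal S(a,a)$. It is the tensor product of the bimodules of the vertices and the Rickard complexes of the crossings. The complex of $T^p$ is $C^p$.

A *trace functor* $\Theta$ consists of graded linear functors from the categories $\mathcal S(a,a)$ to graded vector spaces, with natural isomorphisms $\theta_{X,Y}:\Theta(XY)\to\Theta(YX)$ satisfying
$$\theta_{Y,ZX}\,\theta_{X,YZ}=\theta_{XY,Z},\qquad\theta_{X,1}=\theta_{1,X}=\mathrm{id}.$$
We allow rational degrees, and we apply $\Theta$ termwise to complexes. We use two known facts.

**(T1)** [BPW, §3] Trace functors factor through the horizontal trace $\mathrm{hTr}(\mathcal S)$, and their morphisms are the natural transformations on that category. The morphisms $1_a\to1_b$ in $\mathrm{hTr}(\mathcal S)$ are spanned by the classes $[f]$ of endomorphisms $f$ of 1-morphisms $X:a\to b$, modulo $[fg]=[gf]$. If $X^\vee$ is the right adjoint of $X$, with unit $\eta$ and counit $\epsilon$, then $[f]$ acts by
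$$\Theta(1_a)\xrightarrow{\eta}\Theta(X^\vee X)\xrightarrow{f}\Theta(X^\vee X)\xrightarrow{\theta}\Theta(XX^\vee)\xrightarrow{\epsilon}\Theta(1_b).\tag{3}$$
We write $[X]=[\mathrm{id}_X]$.

**(T2)** Every object of $\mathrm{hTr}(\mathcal S)$ is a summand of a finite sum of shifts of objects $1_a$. This is annular evaluation [QR, Lemma 5.2]. It uses only web isomorphisms that hold over $\mathbb Z$; see [BPRW, §2] for general coefficients.

These facts immediately give the following.

**Lemma 3.1.** *A trace functor vanishing on every $1_a$ is zero. Any family of graded maps $\Theta(1_a)\to\Theta'(1_a)$ commuting with all $[f]$ extends uniquely to a morphism of trace functors.* ∎

The map $\theta_{W,W^{p-1}}$ generates a $\Gamma$-action on $\Theta(W^p)$. With Koszul signs, the same holds for complexes. In the spirit of [Ka], define
$$\Theta^{[r]}(W)=\hat H^r(\Theta(W^p)),\qquad\Theta^{[r]}(f)=(f^{\otimes p})_*,$$
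with internal degrees divided by $p$.

**Proposition 3.2.** *Each $\Theta^{[r]}$ is a trace functor. Its value on $1_a$ is $\Theta(1_a)$ with degrees divided by $p$. The class $[f]$ acts on these values as $[f^p]$ acts for $\Theta$, where $f^p$ is the $p$-fold composite.*

*Proof.* The map $(f+g)^{\otimes p}-f^{\otimes p}-g^{\otimes p}$ is a sum over free $\Gamma$-orbits, so it acts by zero on Tate cohomology. Also $\lambda^p=\lambda$ in $k$. Thus $\Theta^{[r]}$ is linear.

Moving the leftmost $X$ to the right end gives a natural equivariant isomorphism $\Theta((XY)^p)\to\Theta((YX)^p)$. These maps satisfy the first trace axiom. For $X=1$ the map is the identity. For $Y=1$ it is the generator of $\Gamma$, which acts trivially on Tate cohomology.

The group $\Gamma$ acts trivially on $\Theta(1_a^p)=\Theta(1_a)$, which gives the value on $1_a$.

Formula (3) for $\Theta^{[r]}$ applies $p$ units, applies $f$ to each $X$, moves the leftmost $X^\vee$ to the right end, and applies $p$ counits. By naturality, the first $p-1$ counits can be applied before the rotation. The zigzag identities then leave formula (3) for $f^p$. ∎

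By Lemma 3.1, the $\Theta^{[r]}$ are all isomorphic. We denote this trace functor by $\Theta^\varphi$.

**Proposition 3.3.** *For a bounded complex $C$ in $\mathcal S(a,a)$ there is a spectral sequence converging to $\hat H^*(\Theta(C^p))$, natural in $\Theta$, with*
$$E_{p+1}^{pi,r}\cong H^i(\Theta^\varphi(C)),\qquad E_{p+1}^{s,r}=0\ \text{ if }p\nmid s.$$
*Internal degree $j$ of $\Theta^\varphi(C)$ contributes to internal degree $pj$.*

*Proof.* Filter $\Theta(C^p)$ by homological degree. Its summands $\Theta(C^{i_1}\cdots C^{i_p})$ are permuted freely unless all the indices are equal. Hence $E_1^{pi,r}=\Theta^{[r]}(C^i)$, and the other columns vanish. The first possible differential is $d_p$.

By naturality under truncation, the differential from column $pi$ to column $p(i+1)$ depends only on the two-term complex $d:C^i\to C^{i+1}$.

Consider first the complex $\mathrm{id}:W\to W$ in these degrees. Its $p$-th power is contractible. So its $d_p$ is an isomorphism
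$$u_W:\Theta^{[r]}(W)\to\Theta^{[r-p+1]}(W),$$
natural in $W$. The chain map $(\mathrm{id},d)$ from $(C^i\to C^i)$ to $(C^i\to C^{i+1})$ now gives
$$d_p=\Theta^{[r-p+1]}(d)\circ u_{C^i}=u_{C^{i+1}}\circ\Theta^{[r]}(d).$$
Thus the kernel and image of $d_p$ in $E_p^{pi,r}$ are the cycles and boundaries of $\Theta^{[r]}(C)$. ∎

Say that $(\Theta,C)$ *collapses* if $E_{p+1}=E_\infty$. This property passes to finite sums and to summands of $\Theta$. If $\Theta$ has finite-dimensional values, it is equivalent to
$$\dim\hat H^r(\Theta(C^p))=\dim H(\Theta^\varphi(C))\quad\text{for all }r.\tag{4}$$
Condition (4) can be checked after forgetting the internal grading.

## 4. Annular homology

Let $\mathcal H=\mathcal S(1^n,1^n)$ be the category of Soergel bimodules, and put $\sigma_a=\sum_{w\in S_a}w$. By $K_0$ we mean the split Grothendieck group with shifts forgotten. The following known results hold over $k$ and its finite extensions.

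**(S)** (Soergel theory for $GL_n$; see [EW, JW, AR].) The indecomposables of $\mathcal H$ are, up to shift, the $B_w$ for $w\in S_n$. One has $K_0(\mathcal H)=\mathbb Z[S_n]$, with $[B_s]=1+s$ and $[\mathrm{Ind}_a\mathrm{Res}_a]=\sigma_a$. For a simple reflection $s$, the indecomposable summands of objects $XB_s$ are the $B_w$ with $ws<w$, and their classes lie in $\mathbb Z[S_n](1+s)$.

Morphism spaces are graded free of finite rank as right $R$-modules, and
$$\mathrm{Hom}(X,Y)\otimes_Rk=\mathrm{Hom}_R(X\otimes_Rk,\,Y\otimes_Rk).$$
The $D_w=B_w\otimes_Rk$ are the indecomposable Soergel modules.

**(P)** Let $\mathsf B\subset\mathsf P\subset\mathsf G=GL_n(\mathbb C)$ be a Borel and a parabolic subgroup. Let $\mathrm{Perv}(\mathsf G/\mathsf P)$ be the category of Schubert-constructible perverse $k$-sheaves. It is a highest weight category, so it has finite global dimension. Its Ext groups agree with those in the derived category of sheaves [BGS, §3].

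Ungraded Soergel modules are equivalent to tilting objects of $\mathrm{Perv}(\mathsf G/\mathsf B)$ [AR, BR]. Composing with Ringel duality [BBM, AR] gives an equivalence with the projective objects, sending $D_w$ to the projective cover of $IC_{ww_0}$.

**(K)** [Ke, §2.5] Let $A$ be a finite-dimensional algebra of finite global dimension, with $A/\mathrm{rad}\,A$ a product of copies of the ground field. Then $HH_*(A)\cong HH_*(A/\mathrm{rad}\,A)$. So $HH_{>0}(A)=0$, and the classes of the indecomposable projectives form a basis of $HH_0(A)$.

### 4.1. The algebras

Let $\mathcal M(a)$ be the category of summands of the graded $R^a$-modules $X\otimes_Rk$, for $X:1^n\to a$ in $\mathcal S$. Its morphisms are all module maps. By (2) and (S), it has finitely many indecomposables up to shift.

Fix $\mu\in\mathbb Z_{\ge0}^N$ with sum $n$. Let $\mathcal J_\mu(a)$ consist of the sums of summands of modules $XB_s\otimes_Rk$, with $s$ a simple reflection in $S_\mu$. Let $\mathcal N_\mu(a)$ be the quotient of $\mathcal M(a)$ by the maps factoring through $\mathcal J_\mu(a)$. The 2-category $\mathcal S$ acts on these quotients by tensoring on the left.

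Let $Y_a$ be the sum of the indecomposables of $\mathcal N_\mu(a)$, taken up to shift. For $X:a\to b$, put
$$A_\mu(a)=\mathrm{End}(Y_a)^{op},\qquad M_X=\mathrm{Hom}(Y_b,XY_a).$$
The bimodules $M_X$ are projective on the left, and $M_X\otimes_{A_\mu(a)}M_{X'}\cong M_{XX'}$. By the cyclic invariance of Hochschild homology, each $W\mapsto HH_i(A_\mu(a);M_W)$ is a trace functor.

**Lemma 4.1.** *The algebra $A_\mu(1^n)$ is combinatorial over $k$. Every $A_\mu(a)$ has finite global dimension.*

*Proof.* By (S), $A_\mu(1^n)$ is obtained from $\mathrm{End}(\bigoplus D_w)^{op}$ by killing the idempotents of those $w$ that are not minimal in $wS_\mu$. By (P), its modules form the Serre subcategory of $\mathrm{Perv}(\mathsf G/\mathsf B)$ generated by the $IC_v$ with $v$ maximal in $v(w_0S_\mu w_0)$.

Let $\mathsf P$ have Weyl group $w_0S_\mu w_0$. Shifted pullback along $\mathsf G/\mathsf B\to\mathsf G/\mathsf P$ is exact and fully faithful on perverse sheaves, and it sends the simple objects to exactly these $IC_v$. It is bijective on $\mathrm{Ext}^1$, because the fibers are connected and have $H^1=0$. The Serre subcategory is therefore $\mathrm{Perv}(\mathsf G/\mathsf P)$, and $A_\mu(1^n)$ has finite global dimension.

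Triangulate $\mathsf G/\mathsf P$ compatibly with the Schubert cells. Lemma 2.3, applied with trivial torus to the sum of the indecomposable projectives, shows that $A_\mu(1^n)$ is combinatorial.

For general $a$, regard a module as a contravariant functor $\Phi$ on $\mathcal N_\mu(a)$. Then $\Phi\circ\mathrm{Res}_a$ has a finite projective resolution. Precomposition with $\mathrm{Ind}_a$ is exact, and it preserves projectives by adjunction. By (2), $\Phi^{\oplus|S_a|}$ has a finite projective resolution. ∎

For a free module $V$, write $\Lambda^aV=\bigotimes_i\Lambda^{a_i}V$.

**Lemma 4.2.** *There are isomorphisms*
$$\bigoplus_\mu K_0(\mathcal N_\mu(a))\cong\Lambda^a(\mathbb Z^N).$$
*Under them, every 1-morphism of $\mathcal S$ acts by a $GL_N$-map. Restriction and induction act by the exterior product and coproduct. Each $A_\mu(a)/\mathrm{rad}$ is a product of copies of the ground field.*

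*Proof.* By (2), $\mathrm{Ind}_a$ embeds $K_0(\mathcal M(a))$ in $\mathbb Z[S_n]$. The image contains $\sigma_a\mathbb Z[S_n]$. Each $z$ in the image satisfies $|S_a|z=\sigma_az$, so the image equals $\sigma_a\mathbb Z[S_n]$.

This description is unchanged by finite field extensions, so indecomposables stay indecomposable. Since finite division rings are fields, the last assertion follows.

Let $S_n$ act on $(\mathbb Z^N)^{\otimes n}$ by permutations twisted by the sign. The $\mu$-weight space is $\mathbb Z[S_n]/I_\mu$, where $I_\mu=\sum_s\mathbb Z[S_n](1+s)$ and $s$ runs over the simple reflections of $S_\mu$.

The subgroup $K_0(\mathcal J_\mu(a))\subset\sigma_a\mathbb Z[S_n]$ is spanned by part of a basis, so it is saturated. It contains $\sigma_aI_\mu$, and by (S) it lies in $I_\mu$. Hence it equals $I_\mu\cap\sigma_a\mathbb Z[S_n]$. It follows that
$$\bigoplus_\mu K_0(\mathcal N_\mu(a))=\sigma_a\cdot(\mathbb Z^N)^{\otimes n}.$$
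This is $\Lambda^a(\mathbb Z^N)$, embedded by antisymmetrization. Induction becomes inclusion, which is the coproduct. Restriction becomes relative antisymmetrization, which is the product.

For any $X:a\to b$, the operator $|S_a|\cdot[X]$ is the restriction of the action of $[\mathrm{Ind}_bX\mathrm{Res}_a]\in\mathbb Z[S_n]$. The modules are torsion-free, so $[X]$ commutes with the group scheme $GL_N$. ∎

Define a trace functor by
$$\mathrm{Ev}(W)=\bigoplus_\mu HH_0(A_\mu(a);M_W).$$

**Proposition 4.3.**

1. *$HH_i(A_\mu(a);M_W)=0$ for all $W$ and all $i>0$.*
2. *$\mathrm{Ev}(1_a)=\Lambda^a(k^N)$, in degree $0$. The classes of restriction and induction act by the product and coproduct.*
3. *$\mathrm{Ev}$ takes values in $GL_N$-modules, and $\mathrm{Ev}^\varphi\cong\mathrm{Ev}$ compatibly with the grading and the $GL_N$-action.*

*Proof.* Lemmas 4.1 and 4.2 and (K) give (2), and they give (1) for $W=1_a$. Lemma 3.1 then gives (1) in general.

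The group $HH_0(A_\mu(a))$ is spanned by classes of endomorphisms $g$ in $\mathcal N_\mu(a)$, and $[f]$ acts by $[g]\mapsto[f\otimes g]$. If $f$ has nonzero degree, then $[f]$ and $[f^p]$ both act by zero, by (2).

Suppose $f:X\to X$ has degree $0$. Over a finite extension of $k$, decompose $X=\bigoplus X_\lambda$ into generalized eigenspaces of $f$. By (K), nilpotent endomorphisms have class zero in $HH_0$. So $[f]$ acts as $\sum\lambda[X_\lambda]$, which is a $GL_N$-map by Lemma 4.2.

Likewise $[f^p]$ acts as $\sum\lambda^p[X_\lambda]$. The matrices of the $[X_\lambda]$ and of $[f]$ have entries in $\mathbb F_p$. Applying Frobenius to the entries shows that $[f^p]$ and $[f]$ act identically.

By Lemma 3.1, the action of the Schur algebra of $GL_N$ on the spaces $\mathrm{Ev}(1_a)$ extends to all of $\mathrm{Ev}$. By the same lemma and Proposition 3.2, the identity maps of these spaces extend to an equivariant isomorphism $\mathrm{Ev}^\varphi\cong\mathrm{Ev}$. ∎

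Property (2) says that essential circles go to tensor products of exterior powers, rotated webs go to the usual intertwiners, and foams of nonzero degree between circles go to zero. This is the evaluation that Queffelec and Rose define over $\mathbb C$.

Property (2) also characterizes $\mathrm{Ev}$ over $k$. Indeed, merges and splits generate the integral Schur category, so every $[X_\lambda]$ is a combination of classes of webs, and Lemma 3.1 applies. Thus annular Khovanov–Rozansky homology over $k$ is
$$AKhR_N(L)=H(\mathrm{Ev}(C)),\qquad AKhR_N(\tilde L)=H(\mathrm{Ev}(C^p)).$$

### 4.2. Proof of Theorem A

We show that $(\mathrm{Ev},C)$ collapses for every bounded complex $C$ in $\mathcal S(a,a)$.

First let $a=1^n$. The terms of $M_C$ are projective on the left, so its tensor powers are derived tensor powers. By Proposition 4.3(1), the augmentations
$$\bigoplus_\mu Z_1(A_\mu(1^n);M_C)\to\mathrm{Ev}(C),\qquad\bigoplus_\mu Z_p(A_\mu(1^n);M_C)\to\mathrm{Ev}(C^p)$$
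are quasi-isomorphisms. The second is $\Gamma$-equivariant. Lemma 4.1, Proposition 2.4 and Lemma 2.2(a) give
$$\dim\hat H^r(\mathrm{Ev}(C^p))=\dim H(\mathrm{Ev}(C))\quad\text{for all }r.\tag{5}$$

For general $a$, put $C'=\mathrm{Ind}_a\,C\,\mathrm{Res}_a$ and $m=|S_a|$, and forget the internal grading. Rotation and (2) give $\mathrm{Ev}(C')\cong\mathrm{Ev}(C)^{\oplus m}$. They also give equivariant isomorphisms
$$\mathrm{Ev}(C'^p)\cong\mathrm{Ev}((C^{\oplus m})^p)\cong\mathrm{Ev}(C^p)^{\oplus m}\oplus(\text{an induced complex}).$$
So (5) for $C'$ implies (5) for $C$.

Since $\mathrm{Ev}^\varphi\cong\mathrm{Ev}$, equation (5) is condition (4), and $(\mathrm{Ev},C)$ collapses. By Propositions 3.3 and 4.3(3), the degree $pj$ part of each $\hat H^r(\mathrm{Ev}(C^p))$ has a filtration by $GL_N$-submodules with associated graded module $AKhR_N^j(L)$.

The required spectral sequence is (1) for the degree $pj$ part of $\mathrm{Ev}(C^p)$. In each total degree its $E_1$ page is $AKhR_N^{pj}(\tilde L)$. Composition multiplicities can only decrease from page to page, which gives the inequalities. ∎

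## 5. Ordinary $\mathfrak{sl}_N$ homology and HOMFLY-PT homology

Theorem B is trivial for $n=1$, so assume $2\le n<p$. Write $\mathbf 1$ for the unit of $\mathcal H$. By Elias–Lauda [EL], its endomorphism algebra in the horizontal trace is
$$\mathcal E=R\rtimes S_n,\qquad [B_s]=1+s.$$

By (2), $[\mathrm{Res}_a][\mathrm{Ind}_a]=|S_a|$, which is now invertible. So every $1_a$ is a summand of $\mathbf 1$ in $\mathrm{hTr}(\mathcal S)$. Since $\mathrm{hTr}(\mathcal H)$ is a full subcategory of $\mathrm{hTr}(\mathcal S)$, each of its objects is a summand of a sum of shifts of $\mathbf 1$.

Consequently §3 applies verbatim to trace functors defined only on $\mathcal H$. Each of them has the form
$$\Theta(W)=U(W)\otimes_{\mathcal E}\Theta(\mathbf 1),\qquad U(W)=\mathrm{Hom}_{\mathrm{hTr}}(\mathbf 1,W),\tag{6}$$
and $U(W)$ is a finitely generated graded projective right $\mathcal E$-module. By Proposition 3.2, $\Theta^\varphi(\mathbf 1)$ is $\Theta(\mathbf 1)$ with the same $S_n$-action and with $x_i$ acting as $x_i^p$.

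**Proposition 5.1.** *Let $y_1,\dots,y_n$ be a basis of the linear forms in $R$. Let $\mathcal O=R/(y_1^{N_1},\dots,y_n^{N_n})$, where $1\le N_i\le\infty$ and $y^\infty=0$. Suppose that $\Theta(\mathbf 1)$ is, as an $R$-module, a finite sum of shifts of $\mathcal O$. Then $(\Theta,C)$ collapses for every bounded complex $C$ in $\mathcal H$.*

*Proof.* Let $Y$ be a sum of Bott–Samelson bimodules, one for a reduced expression of each $w\in S_n$. Put $\mathbf A=\mathrm{End}(Y)^{op}$ and $\mathbf M_W=\mathrm{Hom}(Y,WY)$. Regard $\mathbf A$ as an $R$-algebra through the right action. It is $R$-free by (S).

*Step 1: $U$ is relative Hochschild homology.* By (S) and (P), the algebra $\mathbf A\otimes_Rk$ has module category $\mathrm{Perv}(\mathsf G/\mathsf B)$. By (K) it has no higher Hochschild homology. Graded Nakayama gives $HH_{>0}(\mathbf A/R)=0$. Lemma 3.1 then gives $HH_{>0}(\mathbf A/R;\mathbf M_W)=0$ for all $W$.

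By (T1), $HH_0(\mathbf A/R)=\mathcal E$. The classes $[f]$ act by left multiplication, and $R$ acts by right multiplication. So $HH_0(\mathbf A/R;\mathbf M_W)=U(W)$. This module is free over $R$, so both statements persist after base change to $\mathcal O$.

*Step 2: if all $N_i$ are finite, $\mathbf A\otimes_R\mathcal O$ is combinatorial over $\mathcal O$.* Let $\mathsf U$ be the unipotent radical of $\mathsf B$. Then $\mathsf G/\mathsf U\to\mathsf G/\mathsf B$ is a torus bundle, with monodromy algebra $R'=k[t_1^{\pm1},\dots,t_n^{\pm1}]$.

Taylor [Ta] constructs Bott–Samelson tilting sheaves on $\mathsf G/\mathsf U$ over any field. They are locally constant along $\mathsf B$-orbits, and their stalks are perfect over $R'$. He proves that their Ext groups vanish outside degree $0$, and that they form a category $R'$-linearly equivalent to that of Bott–Samelson $R'$-bimodules.

Setting $t_i=1+x_i$ identifies $R'$ with the localization of $R$ at the symmetric polynomial $\prod(1+x_i)$. So the sum of the tilting sheaves corresponding to $Y$ has opposite endomorphism algebra $\mathbf A\otimes_RR'$. By Lemma 2.3 this algebra is combinatorial over $R'$. The $x_i$ are nilpotent in $\mathcal O$, so we can base change along $R'\to\mathcal O$.

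*Step 3: collapse for $\Psi=U(-)\otimes_R\mathcal O$.* Suppose first that all $N_i$ are finite, and put $K=U(C)$. By Step 1, the complexes $Z_1$ and $Z_p$ of $\mathbf M_C\otimes_R\mathcal O$ are quasi-isomorphic to $K\otimes_R\mathcal O$ and $\Psi(C^p)$, the latter equivariantly. Step 2, Proposition 2.4 and Lemma 2.2(b) give
$$\dim\hat H^r(\Psi(C^p))=\dim H(K\otimes_RF_*\mathcal O).$$

On the other hand, $\Psi^\varphi(\mathbf 1)\cong\mathcal E\otimes_RF_*\mathcal O$. Both are $\bigoplus_ww\otimes\mathcal O$, with $x_i$ acting on $w\otimes\mathcal O$ by $(w^{-1}x_i)^p$. By (6), $\Psi^\varphi(C)\cong K\otimes_RF_*\mathcal O$. This proves (4).

Now suppose some $N_i$ are infinite, and fix an internal degree. In that degree, the $\Gamma$-complex $\Psi(C^p)$ is unchanged when those $N_i$ are replaced by sufficiently large integers. So collapse holds in every degree.

*Step 4: general $\Theta$.* The multiplication map $\mathcal E\otimes_R\Theta(\mathbf 1)\to\Theta(\mathbf 1)$ splits by averaging over $S_n$. Hence $\Theta$ is a summand of a finite sum of shifts of $\Psi$. ∎

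From now on, $C$ is the Rouquier complex of $\beta$.

### Proof of Theorem B(1)

Sending a Bott–Samelson bimodule to the $\mathfrak{sl}_N$ foam state space of the closure of its web defines a trace functor $\Theta_N$ with $KhR_N(L)=H(\Theta_N(C))$ [MV, QR2, RW]. The state spaces satisfy
$$\Theta_N(\mathbf 1)=R/(x_1^N,\dots,x_n^N)\ \text{ up to shift},\qquad\dim\Theta_N(B_s)=N^{n-1}(N-1).$$

The $R$-module $\Theta_N(\mathbf 1)$ is generated by its lowest-degree line. So $s\in\mathcal E$ acts by plus or minus the transposition of variables. By (2), the object $B_s$ is a sum of two shifted copies of the image of $(1+s)/2$ in the horizontal trace. The dimension of $\Theta_N(B_s)$ therefore forces the minus sign.

For an $N\times N$ matrix $e$, let $V_e$ be the ungraded $\mathcal E$-module $(k^N)^{\otimes n}$. Here $S_n$ acts by sign-twisted permutations, and $x_i$ acts by $e$ in the $i$-th factor. Such evaluations appear in [GW]. Put
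$$h(e)=\dim H(U(C)\otimes_{\mathcal E}V_e).$$

Let $J$ be a nilpotent Jordan block of size $N$. Then
$$\Theta_N(\mathbf 1)=V_J,\qquad\Theta_N^\varphi(\mathbf 1)=V_{J^p},\qquad\mathrm{Ev}(\mathbf 1)=V_0.$$
Proposition 5.1 and (1) give
$$\dim KhR_N(\tilde L)\ \ge\ \dim\hat H^0(\Theta_N(C^p))=h(J^p).$$
If $N\le p$, then $J^p=0$, and the right side is $\dim AKhR_N(L)$.

For general $N$, take $e=J^p+tJ$ over $k[t]$. This gives a bounded complex of finitely generated free $k[t]$-modules. Over $k(t)$, the matrix $e$ is conjugate to $J$. Upper semicontinuity of homology gives $h(J^p)\ge h(J)=\dim KhR_N(L)$. ∎

The condition $N\le p$ in the annular comparison is sharp. For the generator of the two-strand braid group, $\dim AKhR_N(L)=N^2$. The link $\tilde L$ is the torus knot $T(2,p)$, whose reduced homology has dimension $p$, so $\dim KhR_N(\tilde L)\le pN$.

### Proof of Theorem B(2)

Let $z=x_1+\dots+x_n$ and $\bar R=R/(z)$. Define trace functors
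$$\Theta_c(W)=HH_c(\bar R;W/zW).$$
Shift the grading so that $\Theta_c(\mathbf 1)=\Omega^c_{\bar R}$ is generated in degree $0$.

Since $p\nmid n$, the ring $\bar R$ is identified with the ring generated by the differences $x_i-x_{i+1}$. So $\bigoplus_cH(\Theta_c(C))$ is Khovanov's reduced triply graded homology [Kh], before the usual normalization by writhe and strand number. We let $\overline{HHH}^{c,j}(\beta)$ be the degree $j$ part of $H(\Theta_c(C))$.

The module $\Theta_c(\mathbf 1)$ is free over $\bar R$. So Proposition 5.1 applies, with $y_1=z$, $N_1=1$ and the other $N_i$ infinite. Together with (1), it gives
$$\dim\overline{HHH}^{c,pj}(\beta^p)\ \ge\ \dim H(\Theta_c^\varphi(C))_j.$$

As an $\mathcal E$-module, $\Theta_c(\mathbf 1)=\bar R\otimes\Theta_c(\mathbf 1)_0$, with $S_n$ acting diagonally. The Frobenius map $\bar R\to F_*\bar R$ is a split injection of graded $\bar R$-modules, as a monomial basis shows. Averaging makes the splitting $S_n$-equivariant.

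Thus $\Theta_c$ is a graded summand of $\Theta_c^\varphi$, and the right side above is at least $\dim\overline{HHH}^{c,j}(\beta)$. ∎
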